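# The exceptional set in the weighted Zariski hyperplane section theorem

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In this paper we determine how special the forms in Shimada's weighted hyperplane section theorem [16, Theorem 1] must be for that theorem to fail. It computes the fundamental group of the complement of a plane curve $F(f_1,\dots,f_n)=0$ when the forms $f_i$ are general. Let $k$ be the smallest of their degrees. We show that it can fail only in codimension at least $k-1$, and we compute the group for every tuple outside a set of codimension at least $k^2/4$. Neither bound depends on $F$, and both are attained. We also give a numerical test for an individual curve, and an analogue for higher homotopy groups.

Give the variables $x_1,\dots,x_n$ positive integer weights $d_1,\dots,d_n$, and put $k=\min d_i$. Let $F$ be a reduced weighted homogeneous polynomial of positive degree. Its irreducible factors $F_1,\dots,F_s$ all have degree $\ge k$. Put
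$$\Sigma=\{F=0\}\subset\mathbb A^n,\qquad G=\pi_1(\mathbb A^n\setminus\Sigma),$$
and let $\zeta\in G$ be the central element given by an orbit of the weighted action of $\mathbb G_m$.

Fix $m\ge2$ and put $V=\mathbb C^{m+1}$. Let $S=\bigoplus S_t$ be the ring of polynomials on $V$, and let $A=\bigoplus_iS_{d_i}$. For $f\in A$ we put
$$F_f=F(f_1,\dots,f_n),\qquad C_f=\{F_f=0\}\subset\mathbb P^m,\qquad U_f=\mathbb P^m\setminus C_f .$$
For a proper closed subset $\Lambda\subset\mathbb P^m$ with affine cone $\hat\Lambda\ni0$, put
$$Y_\Lambda=\bigl((V\setminus\hat\Lambda)\times(\mathbb A^n\setminus\Sigma)\bigr)/\mathbb G_m,\qquad Y=Y_\emptyset .$$
If $\zeta_\Lambda$ is the class of an orbit in $V\setminus\hat\Lambda$, then
$$\pi_1(Y_\Lambda)=\bigl(\pi_1(V\setminus\hat\Lambda)\times G\bigr)/\langle(\zeta_\Lambda,\zeta)\rangle .$$
In particular $\pi_1(Y)=G/\langle\zeta\rangle$. Since $\zeta$ has infinite order, we also have $\pi_i(Y)=\pi_i(\mathbb A^n\setminus\Sigma)$ for $2\le i<m$. If $\Lambda\subset C_f$, the map $z\mapsto(z,f(z))$ induces a map $U_f\to Y_\Lambda$, which we again denote by $f$.

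We call $f$ *exceptional* if $F_f=0$, or if $f_*:\pi_i(U_f)\to\pi_i(Y)$ is not bijective for some $i<m$. Let $\mathcal E\subset A$ be the Zariski closure of the set of exceptional tuples. Shimada's theorem says that $\mathcal E\ne A$ when $m=2$.

**Theorem 1.** *Let $m=2$, and let $D_f$ be the union of the irreducible components of $C_f$ of degree $<k/2$. There is a Zariski closed set $Z\subset A$ of codimension $\ge k^2/4$ such that every $f\notin Z$ satisfies $F_f\ne0$ and has the following properties.*

*(1) The map $f_*$ is an isomorphism*
$$\pi_1(\mathbb P^2\setminus C_f)\ \cong\ \bigl(\pi_1(\mathbb A^3\setminus\hat D_f)\times G\bigr)/\langle(\zeta_{D_f},\zeta)\rangle .$$

*(2) The following are equivalent: (a) $f$ is not exceptional; (b) $D_f$ is empty; (c) each polynomial $F_j(f)$ is irreducible.*

**Corollary.** *For $m=2$ we have $\operatorname{codim}\mathcal E\ge k-1$. If $k\ge3$, every component of $\mathcal E$ of codimension $k-1$ consists of tuples for which $C_f$ contains a line.*

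For the numerical test, fix a $\mathbb G_m$-invariant Whitney stratification of $\mathbb A^n$ whose strata include $\mathbb A^n\setminus\Sigma$ and the connected components of the smooth locus of $\Sigma$. Let $m=2$, and let $x$ be a singular point of a reduced curve $C_f$. If $f:V\setminus\{0\}\to\mathbb A^n$ is transverse to the strata over $x$, put $\beta(x)=0$. Otherwise blow up over $x$ until the strict transform is smooth and the total transform has normal crossings. Then let $\beta(x)$ be the sum of the squares of the multiplicities of the strict transforms at the centres. This gives $4$ for a node and $6$ for a cusp.

**Theorem 2.** *Let $m=2$. Suppose that $F_1(f),\dots,F_s(f)$ are irreducible and define distinct curves. If $\sum_x\beta(x)<k^2$, then $f$ is not exceptional.*

In every dimension, the size of $\mathcal E$ is governed by linear subspaces of half the dimension.

**Theorem 3.** *Put $q=\lceil m/2\rceil$ and $e=\lfloor(k-1)/2\rfloor$.*

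*(1) We have $\operatorname{codim}\mathcal E\ge\binom{e+q}{q}$.*

*(2) Suppose that $m=2q$ and that $k$ is large in terms of $m$. Then every component of $\mathcal E$ of codimension $<\binom{k+q}{q}$ consists of tuples for which $C_f$ contains a $q$-plane. In particular,*
$$\operatorname{codim}\mathcal E\ge\binom{k+q}{q}-q(q+1).$$

*Examples.*

(1) *Sharpness in the plane.* Take $F=x_1$ and $d_1=k$, so that $\pi_1(Y)=\mathbb Z/(k)$. The curves that split into parts of degrees $\gamma$ and $k-\gamma$ form a set of codimension $\gamma(k-\gamma)$, and their complements have positive first Betti number. The case $\gamma=1$ shows that the Corollary is sharp for every $k\ge2$. The case $\gamma=k/2$ shows that the bound in Theorem 1 is sharp for every even $k$.

When $6$ divides $k$, the general curve $g^2+h^3=0$ of degree $k$ has $k^2/6$ cusps and a non-abelian group [16, §0]. Here $\sum\beta(x)=k^2$, so the inequality in Theorem 2 cannot be weakened.

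(2) *Sharpness in higher dimension.* Take the same $F$, with $k\ge3$. Then $Y$ is homotopy equivalent to the lens space $S^{2m+1}/\mu_k$. Suppose that $C_f$ contains a $q$-plane. The $(m-q)$-th power of the hyperplane class then vanishes on $U_f$, but it does not vanish on $Y$. If $f$ were not exceptional, it would be $m$-connected, because $\pi_m(Y)=0$. It would then be injective on cohomology in degree $2(m-q)\le m$, a contradiction.

Hence $\operatorname{codim}\mathcal E\le\binom{k+q}{q}$, and the order $k^q$ in Theorem 3(1) is optimal for every $m$. For $m=2q$, the plane $z_{q+1}=\dots=z_{2q}=0$ is isolated among the $q$-planes on $\sum_{a=1}^qz_{q+a}z_a^{k-1}=0$. So these $f$ form a set of codimension exactly $\binom{k+q}{q}-q(q+1)$, and Theorem 3(2) is sharp. For odd $m$ we do not know the optimal constant.

(3) *Pull-backs and torus curves.* The formulas of [16] for the pull-back of a plane curve, and for the curves $f_1^a+f_2^b=0$, are computations of $G/\langle\zeta\rangle$. They therefore hold for every $f\notin Z$ satisfying (c), and for every $f$ covered by Theorem 2.

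For general $f$, the statement in all dimensions follows from the Lefschetz theorem of Goresky and MacPherson [6], as Lemma 1 shows. We claim no novelty for that case.

Special curves have been treated for particular $F$. For $F=x_1$, Theorem 2 is contained in the work of Nori [11], who has the better constant $2$ for a node. Oka and Pho [12] studied tame torus sextics, Eyral and Oka [5] non-generic curves of join type, and Cogolludo-Agustín and Elduque [2] curves of fibre type. Benoist [1] and Poonen and Slavov [14] bounded the exceptional set in Bertini's irreducibility theorem. We know of no earlier improvement of the bound $\operatorname{codim}\mathcal E\ge1$ for arbitrary $F$.

The proof views $f$ as a section of a vector bundle. If $f$ moves in a family of small codimension, the family sweeps out a tube around the section, pinched along a small set, and this tube retracts to $U_f$. The theorem of [6], which goes back to Deligne [4], computes the homotopy groups of such a tube. Working with the tangent space of a component is the method of Green [7] and Voisin [18] for the Noether–Lefschetz locus, and Theorem 3(2) is analogous to a theorem of Otwinowska [13]. The Sub-claim in §2 is a variant of a theorem of Davis [3]. We also use standard facts from [8], [9], [10], [15] and [17], stated where they are needed.

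## §1. Preparations

Let $p:E\to\mathbb P^m$ be the vector bundle $\bigoplus\mathcal O(d_i)$. Then $Y$ is open in $E$, each $f\in A$ is a section of $E$, and $U_f=f^{-1}(Y)$. We measure forms and vectors of $E$ by evaluating at unit vectors of $V$. The letter $C$ denotes positive constants.

Fix $f$ with $F_f\neq0$. For a continuous function $\rho\ge0$ on $\mathbb P^m$, put
$$T(\rho)=\{\,y\in Y\ ;\ |y-f(p(y))|<\rho(p(y))\,\}.$$
We call $\rho$ *admissible* if there is a continuous map $r:T(\rho)\to U_f$ with two properties:

- $r(f(x))=x$ whenever $x\in U_f$ and $\rho(x)>0$;
- $f\circ r$ is homotopic in $Y$ to the inclusion of $T(\rho)$.

We use the following form of [6, Part II, Theorem 1.2]. *Let $X$ be a smooth connected variety and $\phi:X\to\mathbb P^N$ a morphism with finite fibres. Let $L_\epsilon$ be the $\epsilon$-neighbourhood of a linear subspace $L$ of codimension $n$. For small $\epsilon$, the inclusion $\phi^{-1}(L_\epsilon)\hookrightarrow X$ is bijective on $\pi_i$ for $i<\dim X-n$.*

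**Lemma 1.** *Suppose that one of the following holds.*

*(i) $\Lambda=\{g=0\}$, where $g\neq0$ is a form of degree $<ak$ for some positive integer $a$, and $|g|^{1/a}\le C\rho$.*

*(ii) $\Lambda$ is the common zero set of finitely many non-zero forms $g_j$ of one degree $e<k/2$, and $\sum|g_j|^2\le C\rho$.*

*Then there is an open set $T'$ with $f(U_f\setminus\Lambda)\subset T'\subset T(\rho)\cap Y_\Lambda$ such that $T'\hookrightarrow Y_\Lambda$ is bijective on $\pi_i$ for $i<m$. In case (i), $T'$ contains $T(\epsilon|g|^{1/a})$ for some $\epsilon>0$.*

*Proof.* Write points of $Y_\Lambda$ as classes of pairs $(z,y)$, and put $v_i=y_i-f_i(z)$.

In case (i), the function $w_i=v_i^a/g(z)$ has weight $e_i=ad_i-\deg g>0$. Take a common multiple $b$ of the $e_i$, and put
$$\phi=(z_0^b:\dots:z_m^b:w_1^{b/e_1}:\dots:w_n^{b/e_n}).$$
In case (ii), take a common multiple $b$ of the $d_i$. Let the coordinates of $\phi$ be all the products $z_\alpha^{b(k-2e)}g_j^{2b}$, followed by $v_1^{bk/d_1},\dots,v_n^{bk/d_n}$.

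In both cases $\phi$ is a morphism with finite fibres on $Y_\Lambda$, which has dimension $m+n$. Let $L$ be defined by the vanishing of the last $n$ coordinates, and put $T'=\phi^{-1}(L_\epsilon)$. In case (i), $T'$ lies between two tubes $T(\epsilon'|g|^{1/a})$ whose constants tend to $0$ with $\epsilon$. In case (ii), on $T'$ we have $|v_i|\le\epsilon'(\sum|g_j|^2)^{d_i/k}$, where $\epsilon'$ tends to $0$ with $\epsilon$. Since $d_i\ge k$, we get $T'\subset T(\rho)$ in both cases for small $\epsilon$. ∎

Suppose moreover that $\rho$ is admissible. For $i<m$ we obtain a homomorphism
$$R:\pi_i(Y_\Lambda)\cong\pi_i(T')\xrightarrow{\ r_*\ }\pi_i(U_f),$$
compatible with the actions of the fundamental groups. It has the following properties.

(1.1) The composite $R\circ f_*$ is induced by the inclusion $U_f\setminus\Lambda\hookrightarrow U_f$.

(1.2) If $\pi_i(Y_\Lambda)\to\pi_i(Y)$ is surjective, so is $f_*:\pi_i(U_f)\to\pi_i(Y)$. This follows from the homotopy in the definition of admissibility.

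(1.3) If a component $\Gamma$ of $\Lambda$ is not contained in $C_f$, then $R$ kills the meridians of $p^{-1}(\Gamma)$.

Here a *meridian* is the boundary of a small ball transverse to a component at a general point. Property (1.3) holds because $f$ takes a meridian of $\Gamma$, which bounds a ball in $U_f$, to a meridian of $p^{-1}(\Gamma)$.

We also recall a consequence of transversality. Remove a closed subvariety of codimension $\ge c$ from a smooth connected variety. The inclusion of the complement is bijective on $\pi_i$ for $i\le2c-2$ and surjective on $\pi_{2c-1}$. In the last degree its kernel is generated, under the action of $\pi_1$, by meridians of the components of codimension $c$.

Next we construct admissible functions. Let $B\subset A$ be an irreducible closed subvariety of codimension $c<\dim S_k$, and let $K$ be an algebraic closure of $\mathbb C(B)$. Any finite collection of algebraic data over $K$ is defined over a variety étale over $B$. So for $f$ in a dense Zariski open subset of $B$, the data form a holomorphic family over a small ball $\Delta\subset B$ centred at $f$. We shrink $\Delta$ freely, and constants are uniform on $\mathbb P^m\times\Delta$.

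For $b\in\Delta$, consider the evaluation map from the tangent space $T_bB\subset A$ to $E_x$. Let $\sigma(x,b)$ be the radius of the largest ball about $0$ contained in the image of the unit ball.

**Lemma 2.** *There is a saturated homogeneous ideal $I\subset S\otimes K$, of codimension $\le c$ in degree $k$, such that every homogeneous $u\in I$ satisfies $|u_b(x)|\le C\sigma(x,b)$.*

*Proof.* We work over $K$. Let $W\subset A\otimes K$ be the generic tangent space of $B$. It meets every summand of $A\otimes K$ non-trivially, so it generates $E$ generically. By resolving a rational map to a Grassmannian, we find a birational morphism $\pi:X\to\mathbb P^m_K$, with $X$ smooth and projective, such that the image $E'$ of $W\otimes\mathcal O_X\to\pi^*E$ is locally free.

Let $I$ be spanned by the forms $u$ with $u\cdot\pi^*E(-\deg u)\subset E'$. This is a saturated ideal. The map $W\otimes\mathcal O_X\to E'$ is a surjection of vector bundles on a proper variety. After spreading out, compactness therefore shows that $u_b(x)v$, for $v\in E_x$, is the value of a tangent vector of norm $\le C|v|$. This is the required inequality.

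Let $\Theta$ run over the prime divisors of $X$ along which $E'\ne\pi^*E$, with local equations $\theta$. Let $a_\Theta\geq1$ be the least integer with $\theta^{a_\Theta}\pi^*E\subset E'$ at the generic point of $\Theta$. Since $E'$ is locally free, $u\in I$ if and only if $\operatorname{ord}_\Theta u\ge a_\Theta$ for every $\Theta$.

Choose a linear form $\ell$ that vanishes identically on no $\pi(\Theta)$. The sections $v_\lambda=(\lambda_i\ell^{d_i-k})_i$ of $E(-k)$, for $\lambda\in K^n$, span the fibre at the generic point of each $\Theta$. Hence for general $\lambda$ we have $\theta^{a_\Theta-1}v_\lambda\notin E'$ there, for every $\Theta$. It follows that $I_k$ contains $\{u\in S_k\otimes K\,;\,uv_\lambda\in W\}$, which has codimension $\le c$. ∎

**Lemma 3.** *Let $f\in B$ be general. Let $\kappa,\mu\ge0$ be bounded continuous functions on $\mathbb P^m\times\Delta$. Suppose that, where $\kappa\mu>0$, they are smooth and satisfy*
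$$\mu\le C\sigma,\qquad|d_b\kappa|\le C,\qquad|d_b\log\mu|\le C/\kappa,$$
*where $d_b$ is the differential along $\Delta$. Then $\rho(x)=\epsilon\,\kappa(x,f)\,\mu(x,f)$ is admissible for small $\epsilon>0$.*

*Proof.* Fix $x$ such that $\kappa_0=\kappa(x,f)$ and $\mu_0=\mu(x,f)$ are positive. There is $\eta>0$, independent of $x$, with the following property. Every path from $f$ of length $\le\eta\kappa_0$ stays in a fixed compact subset of $\Delta$, and along it $\kappa\ge\kappa_0/2$ and $\mu\ge\mu_0/2$.

Where $\sigma>0$, let $\Psi(x,b):E_x\to T_bB$ be the right inverse of evaluation that has least norm. It is smooth in $(x,b)$ and has norm $1/\sigma$. Given $y\in T(\rho)$ over $x$, put $v=y-f(x)$ and solve
$$\dot b_t=\Psi(x,b_t)v,\qquad b_0=f .$$
As long as the path has length $\le\eta\kappa_0$, its speed is at most $2C|v|/\mu_0<2C\epsilon\kappa_0$. If $2C\epsilon\le\eta$, the solution thus exists for $0\le t\le1$ and depends continuously on $y$. It satisfies $b_t(x)=f(x)+tv$.

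We have obtained a continuous map $y\mapsto(x,b_1)$ from $T(\rho)$ to
$$\mathcal U=\{(x,b)\in\mathbb P^m\times\Delta\ ;\ x\in U_b\}.$$
It sends $f(x)$ to $(x,f)$, and its composite with the evaluation map $\mathcal U\to Y$ is the inclusion.

A morphism of complex varieties is a topological fibre bundle over a dense Zariski open subset of its target [17, Corollaire 5.1]. So $\mathcal U\cong U_f\times\Delta$, and we may take this to be the identity over $f$. Projection to $U_f$ gives $r$, and contracting $\Delta$ to $f$ gives the homotopy. ∎

The last preparation is a dimension count. We write $h_\Gamma$ for the Hilbert function of a subvariety $\Gamma$.

**Lemma 4.** *Let $F'\ne0$ be weighted homogeneous of positive degree, and let $\Gamma\subset\mathbb P^m$ be an irreducible closed subvariety. The set of $f$ such that $F'(f)$ vanishes on $\Gamma$ has codimension $\ge h_\Gamma(k)$. Every fibre of $f\mapsto F'(f)$ has codimension $\ge\dim S_k$.*

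*Proof.* The set is closed and invariant under $f_i\mapsto t^{d_i}f_i$, so all its components contain $0$. Choose $\lambda$ with $F'(\lambda)\ne0$, and a linear form $\ell$ not vanishing identically on $\Gamma$. Consider the tuples $(\lambda_i\ell^{d_i-k}u)_i$, where $u$ runs over a complement in $S_k$ of the forms vanishing on $\Gamma$. They form a linear space of dimension $h_\Gamma(k)$.

If such a tuple lies in our set, the rational function $u/\ell^k$ on $\Gamma$ is a root of the non-zero polynomial $t\mapsto F'(t\lambda)$. Only finitely many $u$ have this property. So the linear space meets our set in an isolated point at $0$, which proves the first assertion.

Take $\Gamma=\mathbb P^m$ for the second assertion. The action above permutes the fibres and contracts $A$ to $0$. By semicontinuity, no fibre has larger dimension than the fibre through $0$. ∎

In particular $F_f\ne0$ for general $f\in B$.

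## §2. Proof of the theorem on plane curves

In this section and the next, $m=2$. Let $\pi:X\to\mathbb P^2$ be a composite of $N\ge0$ point blow-ups. Let $\Theta_1,\dots,\Theta_N$ be the total transforms of the exceptional curves, and $\theta_l$ the canonical section of $\mathcal O(\Theta_l)$, measured in a smooth metric. A *gauge* is a function
$$\rho=\epsilon\,|g_0|^2\prod_l|\theta_l|^{t_l},$$
where $\epsilon>0$, $g_0\ne0$ is a form of degree $\delta<k/2$, and the $t_l$ are positive integers with
$$\sum t_l^2<(k-2\delta)^2 .$$
A gauge vanishes on the exceptional locus, so it is a continuous function on $\mathbb P^2$. Theorem 1 rests on two claims.

**Claim 1.** *Suppose that $F_f\neq0$ and that $f$ has an admissible gauge. Then $f_*:\pi_1(U_f)\to\pi_1(Y)$ is surjective. Moreover, there is a union $D$ of components of $C_f$, of total degree $<k/2$ and including those on which $g_0$ vanishes, such that $f_*:\pi_1(U_f)\to\pi_1(Y_D)$ is injective.*

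**Claim 2.** *Let $B\subset A$ be irreducible and closed, of codimension $<k^2/4$. A general $f\in B$ has an admissible gauge such that every component of $C_f$ on which $g_0$ does not vanish identically has multiplicity one in $F_f$.*

*Proof of Theorem 1.* Let $Z$ be the Zariski closure of the set where some assertion of the theorem fails. It suffices to prove the assertions for a general member $f$ of any $B$ as in Claim 2, since then no such $B$ is a component of $Z$.

Put $e=\lfloor(k-1)/2\rfloor$. The forms of a given degree whose zero set lies in a union of two curves of degree $\le e$ depend on at most $2\binom{e+2}{2}-1$ parameters. By Lemma 4, the tuples for which $F_j(f)$ is such a form make up a set of codimension at least
$$\binom{k+2}{2}-2\binom{e+2}{2}+1>\frac{(k+1)^2}{4}.$$
So we may assume:

(2.1) No curve $F_j(f)=0$ lies in a union of two curves of degree $<k/2$.

Take $D$ from the two claims. By (2.1), each $F_j(f)=0$ has a component $\Gamma_j\not\subset D$. It has multiplicity one in $F_f$, so the $\Gamma_j$ are distinct.

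Let $G'\subset\pi_1(V\setminus\hat D)\times G$ be the image of $\pi_1(V\setminus\hat C_f)$ under $z\mapsto(z,f(z))$. It contains $(\zeta_D,\zeta)$ and surjects onto the first factor. By Claim 1 it also surjects onto $G$. Hence $G'\cap G$ is normal in $G$.

Because $\Gamma_j$ has multiplicity one and is not in $D$, a meridian of $\hat\Gamma_j$ maps to $(1,\text{a meridian of }F_j=0)$. These meridians normally generate $G$. So $G'$ is the whole product, and $f_*:\pi_1(U_f)\to\pi_1(Y_D)$ is an isomorphism.

Write $\#$ for the number of irreducible components. Comparing first Betti numbers gives $\#C_f-1=\#D+s-1$. Thus $C_f=D\cup\Gamma_1\cup\dots\cup\Gamma_s$, and the curve $F_j(f)=0$ lies in $\Gamma_j\cup D$. By (2.1), $\deg\Gamma_j\ge k/2$. Therefore $D=D_f$, which proves (1).

This description also shows that (b) implies (a) and (c). Condition (c) implies (b) because $\deg F_j\ge k$. Condition (a) implies (b) because $b_1(Y)=s-1$. ∎

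*Proof of the Corollary.* By Lemma 4, the tuples for which $C_f$ contains an irreducible curve of degree $\gamma<k/2$ form a set of codimension at least
$$\binom{k+2}{2}-\binom{k-\gamma+2}{2}-\binom{\gamma+2}{2}+1=\gamma(k-\gamma).$$
This is $\ge k-1$, with equality only for $\gamma=1$. Also $k^2/4\ge k-1$, with strict inequality for $k\ge3$. Now apply Theorem 1(2). ∎

*Proof of Claim 1.* Let $H$ be the class of a line on $X$, and write $\deg$ for intersection with $H$. The class $M=(k-2\delta)H-\sum t_l\Theta_l$ has positive degree and positive square, so it is big. Take its Zariski decomposition $M=P+Q$ [10, Theorem 2.3.19]. Here $P$ is nef and big, $Q$ is effective, and $P\cdot Q=0$.

The class $(\deg Q)P-(\deg P)Q$ has degree $0$. By the Hodge index theorem and the inequality $Q^2>-P^2$,
$$0\ge(\deg Q)^2P^2+(\deg P)^2Q^2>\bigl((\deg Q)^2-(\deg P)^2\bigr)P^2 .$$
Hence $\deg Q<\deg P$, that is, $\deg Q<k/2-\delta$.

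Let $D$ consist of the components of $C_f$ on which $g_0$ vanishes, together with those whose strict transform has coefficient $\ge1$ in $Q$. Then $\deg D\le\delta+\deg Q<k/2$.

By Kodaira's lemma, $P$ is $\mathbb Q$-linearly equivalent to the sum of an ample divisor and an effective divisor $Q_0$. For small rational $0<\eta'\ll\eta$, the class $P-\eta Q_0-\eta'H$ is ample. Represent it by an effective $\mathbb Q$-divisor $Q_1$ that contains no component of the strict transform of $C_f$. For a suitable positive integer $a$, the divisor
$$a\Bigl(Q+\eta Q_0+Q_1+\sum t_l\Theta_l\Bigr)$$
is the pull-back of the divisor of a form $g_1$ of degree $a(k-2\delta-\eta')$.

Put $g=g_0^{2a}g_1$ and $\Lambda=\{g=0\}$. Then $\deg g<ak$, $|g|^{1/a}\le C\rho$ and $D\subset\Lambda$. For small $\eta$ we also have
$$\operatorname{ord}_\Gamma g<a\quad\text{for every component }\Gamma\text{ of }C_f\text{ not in }D.\tag{2.2}$$
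Lemma 1(i) gives $R:\pi_1(Y_\Lambda)\to\pi_1(U_f)$, and (1.2) gives the surjectivity.

We show that $R$ kills a meridian of $p^{-1}(\Gamma)$ for each component $\Gamma$ of $\Lambda$ not in $D$. By (1.3) we may assume $\Gamma\subset C_f$. Take a general point $x_0\in\Gamma$, so that $\rho(x_0)>0$. Lift a small disc transverse to $\Gamma$ at $x_0$ to a disc $z(t)$ in $V\setminus\{0\}$. For small $\tau>0$, choose $y_\tau\in\mathbb A^n\setminus\Sigma$ with $|y_\tau-f(z(0))|\le\tau$.

The disc $\{(z(t),y_\tau)\,;\,|t|\le\tau\}$ lies in $Y$, within distance $C\tau$ of the section $f$. It therefore lies in $T(\rho)$. Its boundary is a meridian of $p^{-1}(\Gamma)$. On this boundary, (2.2) gives $|g|^{1/a}\ge\tau^\alpha/C$ with a fixed $\alpha<1$. So for small $\tau$ the boundary lies in $T'$, by the last assertion of Lemma 1. Since it bounds a disc in $T(\rho)$, it is killed by $R$.

Thus $R$ factors through $\pi_1(Y_D)$. By (1.1) and the surjectivity of $\pi_1(U_f\setminus\Lambda)\to\pi_1(U_f)$, the induced map is a left inverse of $f_*$. ∎

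Before proving Claim 2, we need a statement about Hilbert functions. It is the source of the constant $1/4$. We write $S$ for $S\otimes K$ in it.

**Sub-claim.** *Let $I\subset S$ be a saturated homogeneous ideal, and let $h$ be the Hilbert function of $S/I$. If $h(k)<k^2/4$, there is a non-zero form $g_0$ of degree $\delta<k/2$ such that $J=(I:g_0)$ defines a finite, possibly empty, scheme of length $<(k-2\delta)^2/4$.*

*Proof.* Let $\ell$ be a general linear form, and let a bar denote reduction modulo $\ell$. Then $h'(t)=h(t)-h(t-1)$ is the codimension of $\bar I_t$ in the space $\bar S_t$ of binary forms.

A non-zero space $W$ of binary forms of one degree satisfies $\dim\bar S_1W\ge\dim W+1$. If equality holds, $W$ consists of all the multiples of its greatest common divisor. Indeed, equality forces the kernel of the evaluation map of $W$ on $\mathbb P^1$ to be a sum of copies of $\mathcal O(-1)$.

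Let $t_0\ge0$ be the least integer such that $h'(t)\ge\min(t+1,k-t)$ for all $t\ge t_0$. Then $t_0\le k$. We have $t_0\ge1$, because $\sum_{t=0}^k\min(t+1,k-t)\ge k^2/4$. By minimality,
$$h'(t_0-1)\le\min(t_0-1,\,k-t_0).$$
So $\bar I_{t_0-1}\ne0$, and $h'(t_0)\le h'(t_0-1)<t_0+1$. The definition of $t_0$ now gives $h'(t_0)\ge k-t_0$. Hence
$$h'(t_0-1)=h'(t_0)=\delta:=k-t_0,\qquad\delta\le t_0-1 ,$$
and in particular $\delta<k/2$.

It follows that $\bar I_{t_0-1}$ consists of all the multiples of a form of degree $\delta$. The general line $\ell=0$ misses the isolated base points of $I_{t_0-1}$ and is not a component of its base curve. So this form is the restriction of the greatest common divisor $g_0$ of $I_{t_0-1}$.

Thus $I_{t_0-1}=g_0J_{t_0-1-\delta}$, and $\bar J$ contains $\bar S_{t_0-1-\delta}$. From that degree on, multiplication by $\ell$ on $S/J$ is surjective. So $J$ defines a finite scheme, of length at most
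$$\dim(S/J)_{t_0-1-\delta}=h(t_0-1)-t_0\delta+\delta(\delta-1)/2 .$$
Finally, $h'(t)\ge k-t$ for $t\ge t_0$, so $h(t_0-1)\le h(k)-\delta(\delta+1)/2$. The length is therefore at most
$$h(k)-\delta(k-\delta)<(k-2\delta)^2/4 .\qquad∎$$

*Proof of Claim 2.* Apply the Sub-claim to the ideal $I$ of Lemma 2. Over $K$, blow up the base points of $J$ successively until
$$J\mathcal O_X=\mathcal O_X\bigl(-\textstyle\sum\nu_l\Theta_l\bigr),\qquad\nu_l\ge1 .$$
By the Hoskin–Deligne formula [8, §14.5], the integral closure of the ideal sheaf of $J$ has colength $\sum\nu_l(\nu_l+1)/2$. Therefore
$$\sum(\nu_l+1)^2\le2\sum\nu_l(\nu_l+1)<(k-2\delta)^2 .\tag{2.3}$$

Spread these data out over $\Delta$. The centres become sections over $\Delta$. On $\mathbb P^2\times\Delta$ put
$$\kappa=|g_0|\prod|\theta_l|,\qquad\mu=|g_0|\prod|\theta_l|^{\nu_l}.$$
Applying Lemma 2 to $g_0$ times a set of generators of $J$, we get $\mu\le C\sigma$.

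Let $\xi$ be a coordinate vector field of $\Delta$, regarded as a field on $\mathbb P^2\times\Delta$. Locally on the $l$-th blow-up, the field $\theta_1\cdots\theta_l\,\xi$ is holomorphic and preserves the ideals $(\theta_1),\dots,(\theta_l)$. This follows by induction from the following computation. Let $\xi'$ be a holomorphic field, and blow up $\{y_1=y_2=0\}$. In the chart with coordinates $(y_1,y_2/y_1,b)$ we have
$$(y_1\xi')(y_1)=y_1\,\xi'(y_1),\qquad(y_1\xi')(y_2/y_1)=\xi'(y_2)-(y_2/y_1)\,\xi'(y_1).$$
So $y_1\xi'$ is holomorphic and preserves $(y_1)$, as well as every principal ideal preserved by $\xi'$.

Consequently
$$\bigl|d_b\log|\theta_l|\bigr|\le C\Big/\prod_{l'}|\theta_{l'}|,\qquad\bigl|d_b\log|g_0|\bigr|\le C/|g_0| .$$
Both $|d_b\log\kappa|$ and $|d_b\log\mu|$ are then at most $C/\kappa$. By Lemma 3,
$$\rho=\epsilon|g_0|^2\prod|\theta_l|^{\nu_l+1}$$
is admissible. By (2.3) it is a gauge.

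The map $(x,b)\mapsto b(x)\in E$ is smooth on the Zariski open set of $\mathbb P^2\times B_{\rm reg}$ where $\sigma>0$. Since $F$ is reduced, the divisor $F_b(x)=0$ is reduced on this set, and so is its fibre over a general $f$. Since $\mu\le C\sigma$, the set contains the general point of every component of $C_f$ on which $g_0$ does not vanish identically. ∎

## §3. Proof of the numerical criterion

We prove Theorem 2. Let $\pi:X\to\mathbb P^2$ consist of the blow-ups used to define the non-zero numbers $\beta(x)$. Let $\nu_l$ be the multiplicities at the centres, and put $\theta=\prod\theta_l^{\nu_l}$. Then $\sum\nu_l^2<k^2$, so $\epsilon|\theta|$ is a gauge with $g_0=1$. We show that it is admissible for small $\epsilon$.

Let $E'=\pi^*E\otimes\mathcal O(-\sum\nu_l\Theta_l)$, and define $\iota:E'\to E$ by $\iota(v)=f+\theta v$. The fibres over the exceptional locus are mapped into $E\setminus Y$. Thus $\iota$ identifies $\{|v|<\epsilon\}\cap\iota^{-1}(Y)$ with $T(\epsilon|\theta|)$.

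Near a point of the exceptional locus, let $\tilde F$ be an equation of the strict transform of $C_f$. Then
$$F(f+\theta v)=\theta\Bigl(\tilde F+\sum v_iH_i\Bigr)$$
with $H_i$ holomorphic. The strict transform is smooth, and $\theta\tilde F=0$ has normal crossings. So near the corresponding point of the zero section, $\iota^{-1}(E\setminus Y)$ is a normal crossing divisor whose strata are transverse to the zero section.

Elsewhere $\iota$ is a local isomorphism, and the zero section is transverse to the strata induced from $\mathbb A^n$. At the remaining singular points of $C_f$ this holds by hypothesis, and at smooth points it is automatic. The two stratifications agree on the overlap, where the divisor is smooth.

A submanifold transverse to a Whitney stratification has a tubular neighbourhood whose fibres lie in the strata [6, Part I, §1.11]. For small $\epsilon$, such a neighbourhood of the zero section contains $\{|v|<\epsilon\}$. Contracting its fibres gives the map $r$ and the required homotopy.

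Now Claim 1 applies. All components of $C_f$ have degree $\ge k$, so $D$ is empty, and $f_*:\pi_1(U_f)\to\pi_1(Y)$ is bijective. ∎

## §4. Proof of the theorem on higher homotopy groups

We prove Theorem 3. Let $B\subset A$ be irreducible and closed, of codimension $c<\dim S_e$, and let $f\in B$ be general.

The ideal $I$ of Lemma 2 is saturated, so the Hilbert function of its quotient is non-decreasing. Hence $I_e$ has codimension $\le c$. Take a basis $\{g_j\}$ of $I_e$, and apply Lemma 3 with
$$\kappa=\mu=\Bigl(\sum|g_{j,b}|^2\Bigr)^{1/2}.$$
We find that $\epsilon\sum|g_{j,f}|^2$ is admissible. Let $\Lambda$ be the common zero set of the forms $g_{j,f}$. These forms are still linearly independent, so
$$h_\Gamma(e)\le c\quad\text{for every irreducible }\Gamma\subset\Lambda.\tag{4.1}$$

**Claim 3.** *Suppose that $\Lambda$ has codimension $\ge m/2$, and that no component of codimension exactly $m/2$ lies in $C_f$. Then $f$ is not exceptional.*

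*Proof.* Let $i<m$. The maps $\pi_i(Y_\Lambda)\to\pi_i(Y)$ and $\pi_i(U_f\setminus\Lambda)\to\pi_i(U_f)$ are surjective. The kernel of the first is trivial unless $m$ is even and $i=m-1$. In that case it is generated, under $\pi_1$, by meridians over the components of codimension $m/2$.

By Lemma 1(ii) and (1.3), $R$ factors through $\pi_i(Y)$. By (1.1) the induced map is a left inverse of $f_*$, and by (1.2) the map $f_*$ is surjective. ∎

If $\dim\Gamma\ge q$, projection onto $\mathbb P^q$ gives $h_\Gamma(e)\ge\binom{e+q}{q}$. So if $c<\binom{e+q}{q}$, then (4.1) gives $\dim\Lambda<q$. Thus $\Lambda$ has codimension $>m/2$, and by Claim 3 the variety $B$ is not a component of $\mathcal E$. This proves (1).

For (2), let $m=2q$ and $c<\binom{k+q}{q}$. Suppose that $C_f$ contains no $q$-plane for general $f\in B$. For large $k$ we have $c<\binom{e+q+1}{q+1}\le\dim S_e$. So the construction above applies, and (4.1) gives $\dim\Lambda\le q$.

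Let $\Gamma$ be irreducible, of dimension $q$ and degree $\gamma$. Projecting it birationally onto a hypersurface in $\mathbb P^{q+1}$, we obtain
$$h_\Gamma(t)\ge\sum_{a=0}^{\min(\gamma-1,\,t)}\binom{t-a+q}{q}.\tag{4.2}$$
Since $e\sim k/2$, it follows from (4.1) and (4.2) that, for large $k$, every $q$-dimensional component of $\Lambda$ has degree $\le2^q$.

The $q$-dimensional subvarieties of $\mathbb P^m$ of degree $\le2^q$ form finitely many algebraic families [9, §I.3]. Their dimensions are bounded by a number $N(m)$. By Lemma 4 and (4.2), the tuples for which $C_f$ contains such a subvariety of degree $\ge2$ form a set of codimension at least
$$\binom{k+q}{q}+\binom{k+q-1}{q}-N(m).$$
For large $k$ this exceeds $c$. So for general $f\in B$, no $q$-dimensional component of $\Lambda$ lies in $C_f$. By Claim 3, $B$ is not a component of $\mathcal E$.

Finally, the $q$-planes in $\mathbb P^{2q}$ form a projective variety of dimension $q(q+1)$. By Lemma 4, the tuples for which $C_f$ contains one of them form a closed set of codimension $\ge\binom{k+q}{q}-q(q+1)$. This proves (2). ∎
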